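# Optimal rewiring and critical slowing down in equilibrium random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how fast equilibrium uncorrelated networks can be produced by rewiring. For an arbitrary degree distribution we construct a rule whose spectral gap is exactly 1 at every network size $N$. No reversible one-end rewiring with the same equilibrium relaxes the degrees in fewer moves. With its help we prove that the standard preferential rule is critically slow precisely where it generates a scale-free network. For degree exponent $\gamma>3$ the standard rule needs of order $N^{3/2}$ moves, and for $2<\gamma<3$ of order $N^{\gamma/(\gamma-1)}$. The new rule relaxes the same canonical ensemble in of order $N$ and $N^{2/(\gamma-1)}$ moves, respectively, and these orders cannot be lowered.

*Key words:* Random graphs, Statistical ensembles, Spectral gap, Backgammon model

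## I. INTRODUCTION

Equilibrium networks are usually defined by the process that generates them. Dorogovtsev, Mendes and Samukhin [1] showed that preferential rewiring of edge ends can produce an uncorrelated network with any desired degree distribution (see also Ref. [2]). They also found that a fat tail without a condensate of edges occurs only at a critical mean degree. Their argument identifies the state reached at infinite time. It leaves open how long one has to wait, and whether a faster procedure exists.

The statics of these ensembles is now well understood. It reduces to the backgammon model [3], which has a rigorous theory [4], and it has been extended to graphs without multiple edges [5]. Less is known about the dynamics. Rewiring has been solved exactly for linear preference functions [6]. Size-independent bounds on spectral gaps of conservative systems rely on monotone rates, or on single-site weights with convexity properties or light tails [7–10]. They do not cover scale-free weights. Critical dynamics has been studied in the related zeta urn model, through a scaling ansatz for the infinite system with $\gamma>3$ [11].

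In this paper we obtain two results. First, for any degree distribution we give a rewiring rule with an exactly known gap and prove that it is optimal. No convexity or tail condition is needed beyond a finite mean. Second, for power-law weights we find the order of the relaxation time of the rule of Ref. [1] throughout the phase without a condensate. This includes the critical point and the range $2<\gamma\le3$. To our knowledge both results are new.

We build on several known ideas. Our rates come from the discrete Stein kernel, which gives a sharp variance inequality for one variable [12] and also appears in the fastest chains on a path [13,14]. Klartag and Fathi connected such inequalities to convexity through moment maps [15,16], which are in general not explicit in more than one dimension. Our new step is an explicit moment map for a product measure with a fixed sum, once this measure is suitably reweighted. Its walls correspond exactly to moves of one edge end. The quotient that we use has an analogue in Kähler geometry [17], and differentiation with respect to cell walls is familiar from semi-discrete transport [18].

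Section II fixes the notation. Section III treats arbitrary degree distributions, and Section IV fat-tailed ones. Section V discusses the results. Three Appendices contain the technical estimates.

## II. DEFINITIONS AND BASIC RELATIONS

*A state* of a network with $N\ge2$ vertices and $L$ edges is a map $\sigma$ that assigns a vertex to each of $M=2L$ labeled ends. Ends $2e-1$ and $2e$ form edge $e$. Loops and multiple edges are allowed, as in Ref. [1]. The degree sequence $\mathbf q$ lies in the set $\Omega_M$ of non-negative integer vectors with sum $M$, and $\bar q=M/N$.

In all our ensembles, states with the same $\mathbf q$ are equally likely. At given degrees the graph is therefore the uncorrelated microcanonical one, and it suffices to specify the law of $\mathbf q$.

*The standard rule* [1] moves each end to vertex $j$ at rate $f(q_j)/N$. Its equilibrium is the canonical ensemble

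$$P_C(\mathbf q)\propto\prod_i w(q_i),\qquad w(q)=\frac1{q!}\prod_{k<q}f(k).\tag{1}$$

Canonical averages are written $\langle\cdot\rangle$. In the absence of a condensate, the limiting degree distribution is

$$\Pi(q)\propto w(q)x^q,\qquad \sum_q q\,\Pi(q)=\bar q .\tag{2}$$

*The spectral gap* of a reversible rule with equilibrium $P$ and rates $c$ is

$$\lambda=\min_F\frac{\mathcal E(F)}{\operatorname{Var}F},\qquad 
\mathcal E(F)=\frac12\sum_{\sigma,\sigma'}P(\sigma)c(\sigma,\sigma')[F(\sigma')-F(\sigma)]^2 .$$

The relaxation time is $1/\lambda$.

*The cost* of a rule is $\mathcal N=\nu/\lambda$, where $\nu$ is the equilibrium number of degree-changing moves per unit time. It does not depend on the unit of time. In a *one-end rule*, each such move transfers one end, so that $\sum_i\mathcal E(q_i)=\nu$. This gives the usual test-function bound [13]

$$\mathcal N\ge\sum_i\operatorname{Var}q_i .\tag{3}$$

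Our rules do not depend on the labels of the ends. The graph and the degree sequence are then Markov processes too, and the gap for the graph lies between the gaps for $\sigma$ and for $\mathbf q$. Our statements hold for all three.

Functions of $\mathbf q$ form an invariant subspace of the generator. So does its orthogonal complement, which consists of the functions with zero mean at each fixed $\mathbf q$. To treat the complement we use *swaps*, in which each pair of ends $\alpha,\alpha'$ exchanges vertices at rate $1/M$. Random transpositions at this rate have gap 1 [19]. Hence, on the complement,

$$\operatorname{Var}F\le\frac1{2M}\sum_{\alpha<\alpha'}\sum_\sigma P(\sigma)[F(\sigma^{\alpha\alpha'})-F(\sigma)]^2 .\tag{4}$$

Finally, for $\mathbf n\in\Omega_{M-1}$ we write $F_i=F(\mathbf n+\mathbf e_i)$. For positive $a_i$,

$$\sum_{i<j}a_ia_j(F_i-F_j)^2=\Big(\sum_ia_i\Big)\min_c\sum_ia_i(F_i-c)^2 .\tag{5}$$

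## III. EVOLUTION OF GRAPHS: ARBITRARY DEGREE DISTRIBUTIONS

Let $\Pi$ be any distribution with mean $\bar q=M/N$ whose support $I$ is an interval of at least two non-negative integers. A target with another finite mean is approached by tilting it as in Eq. (2) and letting $M/N$ increase to that mean. Put

$$h(q)=\sum_{k\le q}(\bar q-k)\Pi(k)=\sum_{k>q}(k-\bar q)\Pi(k),\qquad b(q)=\frac{h(q)}{\Pi(q)},\qquad d(q)=\frac{h(q-1)}{\Pi(q)} .\tag{6}$$

The function $h$ is positive when $q$ and $q+1$ both lie in $I$, and zero otherwise. Since $b(q)-d(q)=\bar q-q$, on $\Omega_M$ we have

$$\sum_ib(q_i)=\sum_id(q_i)\equiv T(\mathbf q).$$

We define the following ensemble.

- (*set*) All states whose degrees lie in $I$.
- (*rule*) Vertex $i$ releases one of its ends, chosen uniformly, at rate $d(q_i)$. The end is attached to vertex $j$ with probability $b(q_j)/T$. Degrees are taken before the move, and $j=i$ changes nothing. Swaps run in parallel.

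The swaps leave the degrees unchanged and number fewer than $L$ per unit time. For Poisson, binomial and negative binomial $\Pi$, the functions $b$ and $d$ are linear, and one recovers the classical solvable urns.

The equilibrium is

$$P_T(\mathbf q)=\frac{T(\mathbf q)}Z\prod_i\Pi(q_i)=\frac1Z\sum_ih(q_i)\prod_{k\ne i}\Pi(q_k).\tag{7}$$

Indeed, the probability current from $\mathbf n+\mathbf e_i$ to $\mathbf n+\mathbf e_j$ is $\omega_{ij}(\mathbf n)/Z$, where

$$\omega_{ij}(\mathbf n)=h(n_i)h(n_j)\prod_{k\ne i,j}\Pi(n_k)\tag{8}$$

is symmetric in $i,j$. For labeled states the current acquires the factor $\prod_kn_k!/M!$, which is also symmetric.

**Theorem 1.** *For every such $\Pi$ and every $N\ge2$:*

*(a) The spectral gap of this rule is exactly 1.*

*(b) Its cost is $\sum_i\operatorname{Var}q_i$. This is the minimum over all reversible one-end rules with equilibrium $P_T$, and it is at most $N\operatorname{Var}\Pi$.*

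*(c) The number $N(q)$ of vertices of degree $q$ obeys, for all $\varepsilon>0$,*

$$P_T\big(|N(q)/N-\Pi(q)|\ge\varepsilon+1/N\big)\le2Ne^{-2N\varepsilon^2}.$$

Let us begin with (a). The drift of $q_i$ is

$$\frac{b(q_i)[T-d(q_i)]-d(q_i)[T-b(q_i)]}T=\bar q-q_i .$$

So $q_i-\bar q$ is an eigenfunction with eigenvalue 1. By Eq. (4), it remains to prove that every function of the degrees satisfies

$$\operatorname{Var}_{P_T}F\le\frac1Z\sum_{\mathbf n\in\Omega_{M-1}}\sum_{i<j}\omega_{ij}(\mathbf n)(F_i-F_j)^2\equiv\mathcal E_T(F).\tag{9}$$

We shall represent $P_T$ by the cells of a convex function. Place adjacent intervals $J_q=[\beta_{q-1},\beta_q]$, $q\in I$, on the real line, with lengths

$$\beta_q-\beta_{q-1}=\frac{\ln[h(q-1)/h(q)]}{q-\bar q}.$$

If $q=\bar q$, take the length $\Pi(q)/h(q)$. The lengths are positive because $h(q-1)-h(q)=(q-\bar q)\Pi(q)$. An endpoint of $I$ receives a half-line.

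Let $\varphi$ be the continuous function with slope $q-\bar q$ on $J_q$ and with $e^{-\varphi(\beta_q)}=h(q)$. Then

$$\int_{J_q}e^{-\varphi(t)}dt=\Pi(q).\tag{10}$$

Write $\varphi(t)=(q-\bar q)t-c_q$ on $J_q$. Continuity gives $c_{q+1}-c_q=\beta_q$. For $\mathbf q\in\Omega_M\cap I^N$ define

$$A_{\mathbf q}(\mathbf t)=\sum_i[(q_i-\bar q)t_i-c_{q_i}],\qquad \Psi(\mathbf t)=\max_{\mathbf q}A_{\mathbf q}(\mathbf t).$$

Because $M=N\bar q$, these functions are unchanged by a common shift of all $t_i$. We regard them as functions on $X=\mathbb R^N/\mathbb R(1,\dots,1)$. The measure on $X$ is $\prod_{k\ne i}dt_k$ in any section $t_i=\text{const}$, and it does not depend on $i$.

Raising $q_i$ from $q$ to $q+1$ adds the *increment* $t_i-\beta_q$ to $A$, and these increments decrease strictly with $q$. A sequence $\mathbf q$ is therefore a maximizer if and only if it uses the largest increments:

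$$\min_i(t_i-\beta_{q_i-1})\ge\max_j(t_j-\beta_{q_j}).$$

Equivalently, some shift of $\mathbf t$ lies in the box $\prod_iJ_{q_i}$. In this box $\Psi=\sum_i\varphi(t_i)$.

Now shift $\mathbf t$ upward until it reaches a face $t_i=\beta_{q_i}$. Such a face exists, since not all $q_i$ can equal $\max I$. Up to a null set, these faces parametrize the cell $C_{\mathbf q}\subset X$ on which $\mathbf q$ is the maximizer. By Eq. (10),

$$\int_{C_{\mathbf q}}e^{-\Psi}=\sum_ih(q_i)\prod_{k\ne i}\Pi(q_k)=ZP_T(\mathbf q).\tag{11}$$

Two cells share a wall only if they have the form $C_{\mathbf n+\mathbf e_i}$ and $C_{\mathbf n+\mathbf e_j}$. Up to shifts, this wall is the set $t_i=\beta_{n_i}$, $t_j=\beta_{n_j}$, $t_k\in J_{n_k}$ for $k\ne i,j$. The integral of $e^{-\Psi}\prod_{k\ne i,j}dt_k$ over it is exactly $\omega_{ij}(\mathbf n)$. Thus the cells carry the statistical weights, and the walls carry the currents.

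Introduce the auxiliary partition function

$$Z(z)=\int_X\exp\Big\{-\max_{\mathbf q}\big[A_{\mathbf q}(\mathbf t)+zF(\mathbf q)\big]\Big\}.$$

The maximum is jointly convex in $(\mathbf t,z)$. Prékopa's theorem states that a marginal of a log-concave function is log-concave [20], so $\ln Z(z)$ is concave. On the other hand, Appendix A gives

$$\ln\frac{Z(z)}Z=-z\sum_{\mathbf q}P_T(\mathbf q)F(\mathbf q)+\frac{z^2}2\big[\operatorname{Var}_{P_T}F-\mathcal E_T(F)\big]+O(|z|^3).\tag{12}$$

The bracket cannot be positive. This proves Eq. (9) and part (a).

For the other two parts, let $\Sigma_n$ be a sum of $n$ independent variables with law $\Pi$, and let $\mathsf E$ denote their expectation. By symmetry among the summands,

$$H_n(s)\equiv\mathsf E\big[(n\bar q-\Sigma_n)\mathbf 1_{\Sigma_n\le s}\big]=n\,\mathsf E\,h(s-\Sigma_{n-1}).$$

The maximum of $H_n$ is $\frac12\mathsf E|\Sigma_n-n\bar q|$, which is non-decreasing in $n$ by Jensen's inequality. Consequently

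$$Z=H_N(M)=\tfrac12\mathsf E|\Sigma_N-M|,\qquad H_n(s)\le Z\quad(n\le N).\tag{13}$$

Each $q_i-\bar q$ is an eigenfunction at the gap, so Eq. (3) is an equality for our rule. Moreover,

$$\operatorname{Var}q_1=\mathcal E_T(q_1)=\frac1Z\sum_nh(n)H_{N-1}(M-1-n)\le\sum_nh(n)=\operatorname{Var}\Pi .$$

This proves (b).

For (c), note that $h=H_1\le Z$. By Eq. (7), the probability of an event is then at most a sum of $N$ probabilities, in each of which $N-1$ of the degrees are independent with law $\Pi$. The event in (c) forces the count among those $N-1$ vertices to deviate from its mean by at least $N\varepsilon$. Hoeffding's inequality bounds each term by $2e^{-2N\varepsilon^2}$, which completes the proof.

## IV. FAT-TAILED DEGREE DISTRIBUTIONS: CRITICAL SLOWING DOWN

We now return to the canonical ensemble (1). Normalize $\sum_qw(q)=1$ and assume

$$c_1(q+1)^{-\gamma}\le w(q)\le c_2(q+1)^{-\gamma},\qquad\gamma>2 .\tag{14}$$

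This includes the scale-free case of Ref. [1], $f(q)=q+1-\gamma+O(1/q)$. The critical mean degree is $q_c=\sum_qqw(q)$. We consider $q_0\le\bar q\le q_c$, with fixed $q_0>0$.

The signs $\lesssim$ and $\asymp$ denote bounds up to constants that depend only on $\gamma,c_1,c_2,q_0$. For example, $f(q)\asymp q+1$.

Take $\Pi$ from Eq. (2), and define

$$R=\frac1{1-x},\qquad V(r)=\sum_{1\le q\le r}q^{2-\gamma},\qquad \ell=\min(R,a),\qquad T_0=NV(\ell).$$

Here $R$ is the exponential cutoff of $\Pi$. The finite-size cutoff $a$ is given in the table below and satisfies $a^2\asymp NV(a)$. Appendix B shows that

$$\ell^2\lesssim T_0,\qquad q_c-\bar q\asymp\frac{V(R)}R,\qquad b(q)\asymp(q+1)\min(q+1,R),\qquad d(q)\asymp q\min(q,R).\tag{15}$$

To compare the rules on the same ensemble, we multiply the degree-changing rates of Section III by $T/T_0$. An end then moves from $i$ to $j$ at total rate $d(q_i)b(q_j)/T_0$, and the equilibrium is exactly $P_C$. We call this, together with the swaps, the *accelerated rule*.

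**Theorem 2.** *For all sufficiently large $N$, uniformly in $q_0\le\bar q\le q_c$:*

*(a) The standard rule has relaxation time $1/\lambda\asymp\ell$ and cost $\mathcal N\asymp N\ell$.*

*(b) The accelerated rule has $\lambda\asymp1$ and cost $\mathcal N\asymp T_0$.*

*(c) Every reversible one-end rule with equilibrium $P_C$ has cost $\mathcal N\gtrsim T_0$.*

The resulting orders are as follows. The last two rows refer to the critical window $R\ge a$.

| | $\gamma>3$ | $\gamma=3$ | $2<\gamma<3$ |
|---|---|---|---|
| $R$ for small $\eta=q_c-\bar q$ | $\eta^{-1}$ | $\eta^{-1}\ln(1/\eta)$ | $\eta^{-1/(\gamma-2)}$ |
| $a$ | $N^{1/2}$ | $(N\ln N)^{1/2}$ | $N^{1/(\gamma-1)}$ |
| cost of the standard rule | $N^{3/2}$ | $N^{3/2}\ln^{1/2}N$ | $N^{\gamma/(\gamma-1)}$ |
| optimal cost | $N$ | $N\ln N$ | $N^{2/(\gamma-1)}$ |

We first reduce the proof to functions of the degrees. Counting the swaps as moves would not change the orders in (b), since $N\le T_0$, and for that rule Eq. (4) applies directly.

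For the standard rule, let $\sigma^*$ be the state $\sigma$ with end $\alpha$ moved to the vertex of end $\alpha'$. It is one move away from both $\sigma$ and $\sigma^{\alpha\alpha'}$, and these two states have equal weight. So Eq. (4) gives, on the orthogonal complement,

$$\operatorname{Var}F\le\frac1M\sum_{\alpha,j}\big\langle q_j[F(\sigma^{\alpha\to j})-F(\sigma)]^2\big\rangle\lesssim\mathcal E(F).$$

Hence it is enough to consider functions of $\mathbf q$.

For $\mathbf n\in\Omega_{M-1}$ let $W(\mathbf n)=\prod_kw(n_k)\big/\sum_{\mathbf q\in\Omega_M}\prod_kw(q_k)$. From now on $\mathcal E$ refers to the standard rule. By Eq. (5),

$$\mathcal E(F)=\frac1N\sum_{\mathbf n}W\sum_{i<j}f(n_i)f(n_j)(F_i-F_j)^2\asymp\sum_{\mathbf n}W\,\Gamma(F),\qquad\Gamma(F)=\min_c\sum_i(n_i+1)(F_i-c)^2 .$$

Also put

$$\mathcal B(F)=\frac1x\sum_{\mathbf n}W\sum_{i<j}b(n_i)b(n_j)(F_i-F_j)^2 .$$

The Dirichlet form of the accelerated rule is $\mathcal B/T_0$, and Eq. (9) becomes

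$$\min_c\langle T(F-c)^2\rangle\le\mathcal B(F).\tag{16}$$

If $\ell$ is below a fixed constant $\ell_0$, then so is $R$. In this case $b\asymp f$ and $T\asymp T_0\asymp N$, and Eq. (16) shows at once that both gaps are $\gtrsim1$.

Let now $\ell\ge\ell_0$. The difficulty is that $T$ fluctuates strongly. We control it with the variable

$$y=\frac Y{T_0},\qquad Y=\sum_i\frac{rq_i^2}{q_i+r},\qquad r=\epsilon\ell ,$$

where $\epsilon$ is a small constant. Appendix B proves that every $F$ satisfies

$$\langle yF^2\rangle\lesssim\langle F^2\rangle+\ell\,\mathcal E(F),\tag{17}$$

$$\langle F^2\rangle\lesssim\langle yF^2\rangle+\mathcal B(F)/T_0 .\tag{18}$$

By Eq. (15), $T\gtrsim Y$. Applying Eq. (18) to $F-c$ and using Eq. (16), we obtain

$$\operatorname{Var}F\lesssim\mathcal B(F)/T_0 .\tag{19}$$

So the gap of the accelerated rule is $\gtrsim1$.

To pass to the standard rule, we need the bounds

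$$\max_i\min(n_i+1,R)\lesssim\ell(1+y),\qquad\sum_ib(n_i)\lesssim T_0(1+y)^2 .\tag{20}$$

If $R\le a$, they follow directly from Eq. (15). If $R>a$, then $T_0\asymp\ell^2$. In that case $\max_in_i\lesssim\ell+Y/\ell\lesssim\ell(1+y)$, and so $\sum_i(n_i+1)^2\lesssim Y(1+y)$. The same argument gives $T\lesssim T_0(1+y)^2$ on $\Omega_M$. Equations (5), (19) and (20) yield

$$\operatorname{Var}F\lesssim\ell\sum_{\mathbf n}W(1+y)^3\,\Gamma(F).\tag{21}$$

We remove the factor $(1+y)^3$ by Agmon's method of exponential weights [21]. Let $F$ be an eigenfunction of the standard rule with eigenvalue $\lambda\le1/\ell$ and $\langle F^2\rangle=1$. The case $F=1$ is allowed. Put $\psi=e^{\kappa y}$, with $0<\kappa\le1$.

Adding an end to vertex $i$ raises $Y$ by at most $2\min(n_i+1,r)$. Hence

$$|\psi_i-\psi_j|\lesssim\kappa\psi_i\,[\min(n_i+1,r)+\min(n_j+1,r)]/T_0 .$$

The summation relations (B4) then give

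$$\Lambda\equiv\frac1N\sum_{\mathbf n}W\sum_{i\ne j}f(n_i)f(n_j)F_i^2(\psi_i-\psi_j)^2\lesssim\frac{\kappa^2r}{T_0}\langle yF^2\psi^2\rangle\lesssim\frac{\kappa^2}\ell\langle yF^2\psi^2\rangle .$$

The identity

$$(F_i\psi_i-F_j\psi_j)^2=(F_i-F_j)(F_i\psi_i^2-F_j\psi_j^2)+F_iF_j(\psi_i-\psi_j)^2$$

shows that $\mathcal E(F\psi)\le\lambda\langle F^2\psi^2\rangle+\Lambda$.

Apply Eq. (17) to $F\psi$ and fix $\kappa$ small enough to absorb $\Lambda$. The result is $\langle yF^2\psi^2\rangle\le C\langle F^2\psi^2\rangle$ with a constant $C$. Splitting the average at $y=2C$, we find $\langle F^2\psi^2\rangle\le e^{4\kappa C}+\frac12\langle F^2\psi^2\rangle$. Therefore

$$\langle(1+y)F^2e^{2\kappa y}\rangle\lesssim1,\tag{22}$$

and both $\mathcal E(F\psi)$ and $\Lambda$ are $\lesssim1/\ell$.

Since $\psi_j(F_i-F_j)=(F_i\psi_i-F_j\psi_j)-F_i(\psi_i-\psi_j)$, it follows that $\sum_{\mathbf n}We^{2\kappa y}\Gamma(F)\lesssim1/\ell$. For a non-constant eigenfunction, Eq. (21) and the Cauchy–Schwarz inequality now give

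$$1\lesssim\ell\Big[\sum_{\mathbf n}W\Gamma(F)\Big]^{1/2}\Big[\sum_{\mathbf n}W(1+y)^6\Gamma(F)\Big]^{1/2}\lesssim(\ell\lambda)^{1/2}.$$

Thus the gap of the standard rule is $\gtrsim1/\ell$. With $F=1$, Eq. (22) also gives

$$\langle T\rangle\lesssim T_0,\qquad\langle T^2\rangle\lesssim T_0^2 .\tag{23}$$

For $\ell<\ell_0$ these two bounds are immediate.

It remains to prove the opposite inequalities. Appendix C shows that there is an integer $\ell'\asymp\ell$, $\ell'\ge1$, such that

$$P_C(q_1=q)\asymp w(q)\qquad(0\le q\le\ell').\tag{24}$$

Take $F=\min(q_1,\ell')^\gamma$. In the standard rule, a vertex of degree $q$ loses ends at a rate $\lesssim q$. Hence

$$\operatorname{Var}F\ge P_C(q_1=0)\langle F^2\rangle\gtrsim\ell^{\gamma+1},\qquad\mathcal E(F)\lesssim\sum_{1\le q\le\ell'}q^{-\gamma}\,q\,q^{2\gamma-2}\asymp\ell^\gamma .$$

So $\lambda\lesssim1/\ell$. Since $\nu\asymp N$ for this rule, part (a) follows.

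In the same way Eq. (24) gives $\operatorname{Var}q_1\gtrsim V(\ell)$, and Eq. (3) proves (c). Finally, the accelerated rule has $\nu\le\langle T^2\rangle/T_0\lesssim T_0$. Together with Eq. (19) and part (c), this proves (b).

## V. CONCLUSIONS

We have made the dynamical construction of equilibrium networks quantitative and optimal. Any degree distribution with a finite mean and no holes in its support is produced by an explicit rule with relaxation time exactly 1. When the variance is finite, a number of moves linear in $N$ is enough for relaxation.

The marginal point at which Ref. [1] obtains scale-free networks is also a point of critical slowing down, for every $\gamma>2$. The slowing down comes from the rule and can be removed without changing the ensemble. The degree of a hub performs an almost unbiased random walk and needs of order $q^2$ steps to change appreciably. The standard rule supplies these steps at a rate of order $q$, while the optimal rule supplies them at a rate of order $q^2$.

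Our results concern spectral gaps, with loops and multiple edges allowed. We have not treated the condensed phase, simple graphs, or sharp mixing times from the worst initial state.

## APPENDIX A: EXPANSION OF THE AUXILIARY PARTITION FUNCTION

Let $\mathbf q(\mathbf t)$ be the maximizer at $z=0$, and write

$$\max_{\mathbf q}[A_{\mathbf q}+zF(\mathbf q)]=\Psi+zF(\mathbf q(\mathbf t))+\rho ,\qquad0\le\rho\le\zeta\equiv2|z|\max|F| .$$

The number $N$ is fixed here, and only finitely many increments $t_i-\beta_q$ occur. Also, $e^{-\Psi}$ is log-concave and integrable, so it decays exponentially on $X$.

The function $\rho$ vanishes unless the smallest used increment and the largest unused one are within $\zeta$ of each other. For small $z$, increments that are this close belong to different vertices.

Suppose that a third increment is within $\zeta$ of one of these two. This imposes two independent linear conditions up to $O(z)$. Such points have weight $O(z^2)$ and contribute $O(|z|^3)$ to $\int e^{-\Psi}\rho$.

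Elsewhere only two sequences compete, $\mathbf n+\mathbf e_i$ and $\mathbf n+\mathbf e_j$. In the section $t_j=\beta_{n_j}$, the coordinate transverse to their wall is

$$v=A_{\mathbf n+\mathbf e_i}-A_{\mathbf n+\mathbf e_j}=t_i-\beta_{n_i}.$$

With $D=z(F_j-F_i)$, we have $\rho=(D-v)_+$ for $v>0$ and $\rho=(v-D)_+$ for $v<0$. Hence $\int\rho\,dv=D^2/2$.

Across this layer $e^{-\Psi}$ changes by a factor $1+O(z)$, and its integral along the wall is $\omega_{ij}(\mathbf n)$. Therefore

$$\int_Xe^{-\Psi}\rho=\frac{z^2}2Z\,\mathcal E_T(F)+O(|z|^3).$$

Using $e^{-zF-\rho}=e^{-zF}-\rho\,[1+O(z)]$ and Eq. (11), we get

$$\frac{Z(z)}Z=\sum_{\mathbf q}P_T(\mathbf q)e^{-zF(\mathbf q)}-\frac{z^2}2\mathcal E_T(F)+O(|z|^3).$$

Taking the logarithm gives Eq. (12).

## APPENDIX B: ESTIMATES FOR POWER-LAW WEIGHTS

We first derive Eq. (15). With $\delta=\min(\gamma-2,1/2)$, comparison of sums with integrals gives

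$$V(r)\le V(r')\lesssim(r'/r)^{1-\delta}V(r)\qquad(1\le r\le r').\tag{B1}$$

Hence $\ell^2/V(\ell)\lesssim a^2/V(a)\asymp N$, that is, $\ell^2\lesssim T_0$.

Since $\bar q\le xq_c/w(0)$, we have $x\gtrsim1$. So $\Pi(q)\asymp w(q)$ for $q\le R$, and $\operatorname{Var}\Pi\asymp V(R)$. Integrating $d\bar q/d\ln x=\operatorname{Var}\Pi$ gives

$$q_c-\bar q\asymp\int_R^\infty V(s)s^{-2}ds\asymp V(R)/R .$$

For $q\ge2q_c$, the second sum in Eq. (6) gives

$$b(q)\asymp(q+1)^\gamma\sum_{j\ge1}(q+j)^{1-\gamma}x^j\asymp(q+1)\min(q+1,R).$$

For smaller $q$ we have $h(q)\asymp1$, because $h$ is unimodal, $h\le\bar q$ and $h(0)=\bar q\,\Pi(0)$. Finally, $d(q)\asymp b(q-1)$ for $q\ge1$. This completes Eq. (15).

We turn to Eqs. (17) and (18). For a scale $r\ge\max(1,8q_c)$ define

$$u_r(q)=\frac{rq}{q+r},\qquad\bar u_r=\sum_qw(q)u_r(q),\qquad k_r(q)=\sum_{m>q}[u_r(m)-\bar u_r]\,w(m),$$

and put $k_r^+(q)=k_r(q)/w(q)$ and $k_r^-(q)=k_r(q-1)/w(q)$. For $m\ge8q_c$ we have $u_r(m)-\bar u_r\asymp\min(m,r)$. The argument just used for $b$ then gives, uniformly in $r$,

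$$k_r^+(q)\asymp(q+1)\min(q+1,r),\qquad k_r^-(q)\asymp q\min(q,r).$$

Also, $k_r^+-k_r^-=\bar u_r-u_r=O(r)$.

Let $K_r^\pm=\sum_ik_r^\pm(q_i)$ and $Y_r=\sum_iq_iu_r(q_i)$. Then $K_r^\pm\asymp Y_r\gtrsim N$. Since $q-u_r=qu_r/r$, on $\Omega_M$ we have

$$K_r^+-K_r^-=\frac{Y_r}r-D_r,\qquad D_r=N(q_c-\bar u_r)-N(q_c-\bar q).$$

Here $q_c-\bar u_r=\sum_qw(q)q^2/(q+r)\asymp V(r)/r$. By Eqs. (15) and (B1), $D_r\asymp NV(r)/r$ whenever $r/\ell$ is small enough.

Choose two scales, $r=\epsilon\ell$ and $s=\epsilon r$, so that $Y=Y_r$. Until $\epsilon$ is fixed below, the constants do not depend on it. Shifting the summation variable gives, for any function $G$,

$$\sum_{\mathbf n}W\sum_{i\ne j}k_s^+(n_i)k_r^+(n_j)(G_j-G_i)=\langle GQ\rangle,\tag{B2}$$

where

$$Q=\sum_{i\ne j}\big[k_s^+(q_i)k_r^-(q_j)-k_s^-(q_i)k_r^+(q_j)\big].$$

We add and subtract the terms with $i=j$. Their sum is $O(rY)$, because $Y_s\le Y$. Thus

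$$Q=\Big[\frac{K_r^-Y_s}s-\frac{K_s^-Y}r\Big]-\big[K_r^-D_s-K_s^-D_r\big]+O(rY).$$

In the first bracket, the ratio of the second term to the first is $O(\epsilon)$. In the second bracket it is $O(\epsilon^\delta)$, by Eq. (B1). For small $\epsilon$, therefore,

$$\frac QY=Q_1-Q_2+O(r),\qquad Q_1\asymp\frac{Y_s}s,\qquad Q_2\asymp D_s\gtrsim\frac{T_0}\ell\gtrsim\frac r\epsilon .\tag{B3}$$

Let $\theta_i=(n_i+1)\min(n_i+1,r)$ and $\Theta=\sum_i\theta_i$. Both $Y(\mathbf n)$ and $Y(\mathbf n+\mathbf e_i)$ are $\asymp\Theta$. Since $w(n)\asymp w(n+1)$, any $G\ge0$ satisfies

$$\sum_{\mathbf n}W\sum_i\theta_iG_i\asymp\langle YG\rangle,\qquad\sum_{\mathbf n}W\sum_i(n_i+1)G_i\asymp N\langle G\rangle .\tag{B4}$$

Put $G=F^2/Y$ in Eq. (B2). The values of $Y$ at $\mathbf n+\mathbf e_i$ and $\mathbf n+\mathbf e_j$ differ by at most $r$, so

$$|G_j-G_i|\lesssim\frac{|F_i-F_j|(|F_i|+|F_j|)}\Theta+\frac{rF_i^2}{\Theta^2}.$$

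Equations (B2)–(B4) now give

$$|\langle F^2(Q_1-Q_2)\rangle|\lesssim S+r\langle F^2\rangle,\qquad S=\sum_{\mathbf n}\frac W\Theta\sum_{i\ne j}\theta_i\theta_j|F_i-F_j|\,|F_i| .$$

Fix $\epsilon$ so small that the term $r\langle F^2\rangle$, with its constant, is at most $\frac12\langle Q_2F^2\rangle$. Then choose $\ell_0$ so that $s\ge\max(1,8q_c)$. With $\epsilon$ fixed, $Q_1\asymp yT_0/\ell$ and $Q_2\asymp T_0/\ell$. Consequently

$$\langle yF^2\rangle\lesssim\langle F^2\rangle+\ell S/T_0,\qquad\langle F^2\rangle\lesssim\langle yF^2\rangle+\ell S/T_0 .\tag{B5}$$

We apply the Cauchy–Schwarz inequality to $S$ in two ways. Using $\theta_i\le\ell(n_i+1)$ together with Eqs. (5) and (B4), we get

$$S^2\lesssim\ell\,\mathcal E(F)\,T_0\langle yF^2\rangle .$$

Using instead $\theta_i\lesssim b(n_i)$, we get

$$S^2\lesssim\mathcal B(F)\langle F^2\rangle .$$

Insert the first bound into the first inequality of Eq. (B5), and the second bound into the second. Since $\ell^2\lesssim T_0$, we arrive at Eqs. (17) and (18).

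## APPENDIX C: THE DEGREE OF A SINGLE VERTEX

Let $\chi$ be the characteristic function of $\Pi$. For $|t|\le\pi$,

$$1-|\chi(t)|^2\ge\Pi(0)\sum_q\Pi(q)(1-\cos tq)\gtrsim t^2V\big(\min(\pi/|t|,R)\big).$$

Multiplied by $N$, the right-hand side is $\gtrsim t^2T_0$ if $\pi/|t|\ge\ell$. Otherwise it is $\gtrsim|t|T_0/\ell\gtrsim|t|\sqrt{T_0}$, by Eq. (B1). So, for $n=N-1$ and $n=N$,

$$|\chi(t)|^n\le e^{-c\min(v^2,v)},\qquad v=|t|\sqrt{T_0},$$

with a constant $c>0$. Let $p_n(s)$ be the probability that $\Sigma_n=s$. Fourier inversion gives

$$p_n(s)\lesssim T_0^{-1/2},\qquad|p_n(s+1)-p_n(s)|\lesssim T_0^{-1}.\tag{C1}$$

The first bound and Eq. (13) imply $Z\gtrsim\sqrt{T_0}$. But $Z=p_N(M)\langle T\rangle$, so Eq. (23) gives $p_N(M)\asymp T_0^{-1/2}$.

Since $p_N=\Pi*p_{N-1}$, the second bound in Eq. (C1) yields

$$|p_{N-1}(M-q)-p_N(M)|\lesssim(q+\bar q)/T_0\qquad(q\ge0).$$

For large $N$ and a small constant $c'$, it follows that

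$$P_C(q_1=q)=\Pi(q)\,\frac{p_{N-1}(M-q)}{p_N(M)}\asymp\Pi(q)\qquad(0\le q\le c'\sqrt{T_0}).$$

Taking $\ell'=\lfloor\min(\ell,c'\sqrt{T_0})\rfloor$ proves Eq. (24).
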